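\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Reach}{\mathrm{Reach}}

\title{Affine Integer Vector Addition Systems with States\\ whose Monoids are Finite up to Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blondin, Haase, Mazowiecki and Raskin proved that reachability is decidable for affine $\Z$-VASS whose matrices generate a finite monoid. We show that it is enough for the monoid to be finite up to scalar factors. Our algorithm runs in exponential space in general. It runs in polynomial space in every fixed dimension, and on a class that contains all systems with a finite monoid and further allows global scalings and arbitrary matrices of rank one. We then prove that the new hypothesis cannot be weakened once a matrix may act on several blocks of counters in parallel. In this setting we classify all monoids of integer matrices. For a finitely generated monoid, reachability is NP-complete if the monoid is finite, PSPACE-complete if it is infinite but finite up to scalars, and undecidable otherwise.
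\end{abstract}

\section{Introduction}

An \emph{affine $\Z$-VASS} is a finite automaton with integer counters whose transitions apply maps $x\mapsto Ax+b$ and never block. The model over-approximates vector addition systems with states extended with resets, transfers or copies. Its reachability problem is undecidable in general, so one looks for conditions on the matrices $A$ that make it decidable.

The standard condition is that the matrices generate a finite monoid. Under this condition, Blondin, Haase, Mazowiecki and Raskin~\cite{BHMR21} reduced the problem to reachability in $\Z$-VASS, where all matrices are the identity. They obtained decidability, and membership in PSPACE for nonnegative matrices. Bumpus et al.~\cite{BHKST20} gave an EXPSPACE bound for all finite monoids. Recently, Ait El Manssour et al.~\cite{AGLSW26} showed that the entries in a finite matrix monoid have polynomial bit-size. Combined with~\cite[Sect.~5]{BHMR21}, this yields PSPACE for all finite monoids.

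The picture for infinite monoids is much less complete. In~\cite[Sect.~7]{BHMR21}, reachability is shown to be decidable for the powers of the all-ones matrix and undecidable for the powers of another matrix. No criterion separating the two cases is given there.

\paragraph{Main contributions.}
We provide such a criterion. Call a matrix monoid \emph{projectively finite} if it becomes finite after dividing each matrix by the gcd of its entries. Finite monoids have this property. So do the powers of the all-ones matrix, and all monoids generated by finitely many scalar matrices and matrices of rank one.

Our first result, Theorem~\ref{thm:main}, is that \emph{reachability is decidable for all affine $\Z$-VASS with a projectively finite monoid}. The space needed is polynomial in the size of the input and the bit-size of the divided matrices. This gives PSPACE for a class strictly larger than that of finite monoids, and EXPSPACE in general (Corollary~\ref{cor:upper}). The reachability relations need not be semilinear, as the loop $x\mapsto 2x$ shows. Hence the reduction of~\cite{BHMR21}, which preserves these relations, cannot be extended to our setting.

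Our second result is a converse. For a monoid $\M\subseteq\Z^{d\times d}$, let $\Reach_k(\M)$ be the reachability problem for systems with $k$ blocks of $d$ counters, in which each transition applies one matrix of $\M$ to all blocks and then adds an arbitrary vector. In $\Reach_*(\M)$, the number $k$ is part of the input. A matrix $A$ is \emph{periodic} if $A^i=A^j$ for some $i>j\ge0$. It is \emph{projectively periodic} if $A^i=cA^j$ for some $i>j\ge 0$ and $c\in\Q$.

\begin{thm}\label{thm:tri}
Let $\M$ be any submonoid of $\Z^{d\times d}$. The problem $\Reach_*(\M)$ is
\begin{enumerate}
\item[(i)] NP-complete if all matrices of $\M$ are periodic;
\item[(ii)] PSPACE-complete if all are projectively periodic, but not all are periodic;
\item[(iii)] undecidable otherwise.
\end{enumerate}
The lower bounds in (i) and (ii) hold for $\Reach_1(\M)$, and (iii) holds for $\Reach_k(\M)$ with some fixed $k$. If $\M$ is finitely generated, then (i) applies exactly when $\M$ is finite, and (ii) exactly when $\M$ is infinite and projectively finite.
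\end{thm}

For example, the powers of $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ fall under (ii). The powers of $\left(\begin{smallmatrix}2&0\\0&3\end{smallmatrix}\right)$, and those of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, fall under (iii). Case (i) follows from known results; cases (ii) and (iii) are our contribution.

\paragraph{Related work.}
The closest classification is the trichotomy of Blondin and Raskin~\cite{BR21}. It concerns classes of matrices closed under padding with an identity block and under renaming counters. Those closure properties leave only finite monoids on the decidable side. They imply closure under parallel copies, which is the only operation we use.

For a single counter, reachability is in PSPACE by Finkel, G\"oller and Haase~\cite{FGH13} and PSPACE-hard by Jaax and Kiefer~\cite{JK20}. Cadilhac, Chistikov and Zetzsche~\cite{CCZ20} treat the related rational subsets of Baumslag--Solitar groups. Our algorithm handles any number of counters. It reads runs backwards, as in~\cite{BHMR21}, and saves space by adapting an exchange argument of Eisenbrand and Shmonin~\cite{ES06}. Our bound on the divided matrices adapts the proof of~\cite{BHKST20}. Guttenberg et al.~\cite{GLSW26} give general finiteness criteria of this kind for quotients of matrix semigroups, and we claim no novelty for that step.

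Undecidability is known for particular unipotent matrices~\cite{BHMR21,KLZ16} and for related equations over particular solvable groups~\cite{BGZ21,Don25}. Our proof has to work for every matrix that is not projectively periodic. It uses the congruence $(\tau^m-1)/(\tau-1)\equiv m \pmod{\tau-1}$, following Denef~\cite{Den79} and Pheidas~\cite{Phe87}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:upper} derives complexity bounds from it. Section~\ref{sec:hard} proves PSPACE-hardness and Section~\ref{sec:undec} undecidability. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
Let $[n]=\{1,\dots,n\}$. For a vector, a matrix or a finite set of these, $\norm{\cdot}$ is the largest absolute value of an entry. Numbers are written in binary. For an integer matrix $A\ne0$, let $\cont(A)\geq 1$ be the gcd of its entries, and let $\cont(0)=1$. Put $\prim(A)=A/\cont(A)$, so that $\prim(\prim(A)B)=\prim(AB)$. A monoid $\M$ is \emph{projectively finite} if $\prim(\M)=\{\prim(A):A\in\M\}$ is finite. In that case all its matrices are projectively periodic.

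We write $A\sim B$ if $A=cB$ for some $c\in\Q\setminus\{0\}$. For integer matrices, $A\sim B$ implies $\norm{\prim(A)}\le\norm{B}$. The block-diagonal matrix made of $k$ copies of $A$ is $I_k\otimes A$. A subset of $\Z^n$ is \emph{semilinear} if it is a finite union of sets $b+\N p_1+\dots+\N p_m$; these are effectively the Presburger-definable sets.

\paragraph{Affine integer VASS.}
An affine $\Z$-VASS $\V=(d,Q,T)$ has a finite set $Q$ of control-states and a finite set $T\subseteq Q\times\Z^{d\times d}\times\Z^d\times Q$ of transitions. A transition $(p,A,b,q)$ leads from the configuration $p(x)$ to $q(Ax+b)$, for every $x\in\Z^d$. The matrices of $T$ generate the monoid $\M_\V$, and $\norm{T}$ is the largest absolute value of a number in $T$.

\paragraph{Decision problems.}
The \emph{reachability problem} asks, given $\V$, $p(u)$ and $q(v)$, whether some run leads from $p(u)$ to $q(v)$. The problem $\Reach_k(\M)$ is its restriction to systems whose matrices lie in $\{I_k\otimes A:A\in\M\}$, and $\Reach_*(\M)$ is the union of these problems over all $k\ge1$. As in~\cite{BHMR21}, conditions on the matrices are promises on the input.

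\paragraph{Known results.}
We use the following facts.
\begin{enumerate}
\item[(F1)] A finitely generated monoid of periodic rational matrices is finite~\cite{MZ75}.
\item[(F2)] A finite subgroup of $\mathrm{GL}_n(\Q)$ has at most $3^{n^2}$ elements (Minkowski; see~\cite{KP02}).
\item[(F3)] If a finite set $G\subseteq\Z^{d\times d}$ generates a finite monoid $\M$, then every element of $\M$ is a product of $2^{O(d^2\log d)}$ generators~\cite{BHKST20}, and $\log\norm{\M}$ is polynomial in the size of $G$~\cite{AGLSW26}.
\item[(F4)] If $\M_\V$ is finite, then reachability in $\V$ reduces to reachability in a $\Z$-VASS, in time polynomial in the input size, $|\M_\V|$ and $\log\norm{\M_\V}$~\cite[Sect.~3]{BHMR21}. Reachability in $\Z$-VASS is in NP~\cite{HH14}.
\end{enumerate}

\section{From projectively finite monoids to scaled graphs}\label{sec:algo}

This section proves the following theorem.

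\begin{thm}\label{thm:main}
Reachability is decidable for affine $\Z$-VASS $\V$ such that $\M_\V$ is projectively finite. It can be decided in space polynomial in the size of the input and in $\log\norm{\prim(\M_\V)}$.
\end{thm}

We first move the primitive parts of the matrices into the control structure, which leaves only scalar factors. We then put walks into a normal form in which few cycles matter at any one time. Finally, we guess such a walk on the fly.

Fix $\V=(d,Q,T)$, $p(u)$ and $q(v)$. By adding a new initial state and a transition that adds $u$, we may assume $u=0$. Fix also a number $B\geq\norm{\prim(\M_\V)}$.

\subsection{A characterization of reachability}

A \emph{scaled graph} is a finite directed multigraph whose edges carry labels $(b,\gamma)$ with $b\in\Z^d$ and $\gamma\in\N\setminus\{0\}$. Consider a walk $\pi$ through nodes $s_0,\dots,s_n$ with labels $(b_1,\gamma_1),\dots,(b_n,\gamma_n)$. Its \emph{scale} at position $i$ and its \emph{value} are
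\[
c_i=\gamma_1\cdots\gamma_i\quad(c_0=1),\qquad \val(\pi)=\sum_{i=1}^n c_{i-1}b_i .
\]
Note that $c_i$ divides $c_{i'}$ whenever $i\le i'$.

We define a scaled graph $\G$. Its nodes are the pairs $(r,P)\in Q\times\Z^{d\times d}$ with $\norm P\le B$, and one further node $f$. For each transition $(r',A,b,r)$ and node $(r,P)$, there is an edge
\[
(r,P)\xrightarrow{\ (Pb,\ \cont(PA))\ }(r',\prim(PA)),
\]
provided that its target is a node. There are also edges labelled $(0,2)$ from every node $(p,P)$ to $f$, and from $f$ to itself. Let $s_0=(q,I)$.

\begin{lem}\label{lem:graph}
The configuration $q(v)$ is reachable from $p(0)$ if and only if $\G$ has a walk from $s_0$ to $f$ of value $v$.
\end{lem}

\begin{proof}
Take a path of $\V$ from $p$ to $q$, and list its affine maps $(A_1,a_1),\dots,(A_n,a_n)$ from last to first. The path sends $0$ to $\sum_{i=1}^n A_1\cdots A_{i-1}a_i$. Put $P_0=I$, $P_i=\prim(P_{i-1}A_i)$ and $\gamma_i=\cont(P_{i-1}A_i)$. By induction, $P_i\in\prim(\M_\V)$ and $A_1\cdots A_i=c_iP_i$. So the reversed path is a walk of $\G$ from $s_0$ to $(p,P_n)$, and its value $\sum_i c_{i-1}P_{i-1}a_i$ is the vector above. Every walk from $s_0$ to a node $(p,P)$ arises in this way. Edges into $f$ do not change the value.
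\end{proof}

\subsection{A normal form for walks}

Let $K\ge2$ bound the number of nodes of $\G$, the norm of $v$, and $\norm b$ and $\gamma$ for all labels $(b,\gamma)$. We can choose $K$ so that $\log K$ is polynomial in the input size and $\log B$. Put
\[
\mu=8d\lceil\log_2(2dK)\rceil .
\]
An edge is \emph{flat} if $\gamma=1$. A \emph{period at} a node $s$ is the value of a closed walk at $s$ that consists of at most $K$ edges, all flat. Periods have norm at most $K^2$.

\begin{lem}\label{lem:normal}
Suppose that some walk from $s_0$ to $f$ has value $v$. Then there are a walk $\pi$ through nodes $s_0,\dots,s_n=f$, with scales $c_0,\dots,c_n$, and triples $(i_j,p_j,x_j)$ for $j\in[m]$, such that:
\begin{enumerate}
\item[(a)] $\pi$ has no $K^2$ consecutive flat edges;
\item[(b)] $p_j$ is a period at $s_{i_j}$, and $x_j$ is a multiple of $c_{i_j}$ with $0<x_j<c_n$;
\item[(c)] $v=\val(\pi)+\sum_j x_jp_j$;
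\item[(d)] at each position $i$, fewer than $\mu$ indices are active, where $j$ is \emph{active at} $i$ if $i_j\le i$ and $c_i\le x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with a walk of value $v$. If it has $K^2$ consecutive flat edges, cut them into $K$ windows of $K$ edges. At most $K-1$ edges of the walk lead to a node not visited earlier, so some window contains no such edge. This window contains a nonempty closed subwalk, say at node $s$ and starting at position $i$. Delete this subwalk. The value decreases by $c_i$ times a period at $s$. The first visit of every node survives, and the scales of all surviving positions are unchanged. Moreover, $c_i$ is a multiple of the scale at the first visit of $s$.

Repeating this step gives (a) and (c). Here each $p_j$ is a period at a node first visited at position $i_j$ of the final walk, and $x_j\in c_{i_j}\N$.

Keep the walk and the pairs $(i_j,p_j)$ fixed. Among all tuples $(x_1,\dots,x_m)$ with $x_j\in c_{i_j}\N$ that satisfy (c), choose the lexicographically least. Discard the triples with $x_j=0$. Then append loops at $f$ until the final scale exceeds every $x_j$. This gives (b) and preserves (a) and (c).

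Suppose that $\mu$ indices are active at $i$. Their $2^\mu$ subsets $J$ yield at most $(3\mu K^2)^d$ different sums $\sum_{j\in J}p_j$. With $\ell=\lceil\log_2(2dK)\rceil$ we have $3\mu K^2\le 6\ell\cdot4^\ell<2^{8\ell}$, so $(3\mu K^2)^d<2^\mu$. Hence two different subsets $J,J'$ have the same sum. We may assume that they are disjoint and that $\min(J\cup J')\in J$. Subtract $c_i$ from $x_j$ for $j\in J$, and add $c_i$ to $x_j$ for $j\in J'$. Since these indices are active, the new numbers are again in $c_{i_j}\N$. Equation (c) still holds and the tuple is lexicographically smaller, a contradiction.
\end{proof}

\subsection{The algorithm}

Consider a nondeterministic machine whose states are triples $(s,z,\Pi)$. Here $s$ is a node, $z\in\Z^d$ is the \emph{residue}, and $\Pi$ is a finite set of vectors. The machine starts in $(s_0,v,\emptyset)$ and accepts when $s=f$ and $z=0$. It has four kinds of steps:
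\begin{description}
\item[add:] insert a period at $s$ into $\Pi$;
\item[drop:] remove a vector from $\Pi$;
\item[pay:] subtract a vector of $\Pi$ from $z$;
\item[move:] choose an edge from $s$ to some $s'$, with label $(b,\gamma)$ such that $z-b\in\gamma\Z^d$, and replace $(s,z)$ by $(s',(z-b)/\gamma)$.
\end{description}

\begin{prop}\label{prop:machine}\leavevmode
\begin{enumerate}
\item[(a)] If the machine accepts, then some walk from $s_0$ to $f$ has value $v$.
\item[(b)] If such a walk exists, then the machine has an accepting computation throughout which $|\Pi|\le\mu$ and $\norm z\le5\mu K^3$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We show the following invariant. There is a walk $\pi$ from $s_0$ to $s$, with final scale $c$, such that $v=\val(\pi)+cz$ and every vector of $\Pi$ is a period at some node of $\pi$.

The invariant holds initially, and add and drop preserve it. For move, append the chosen edge to $\pi$. For pay, let the subtracted vector $y$ be a period at the node in position $i$. Insert $c/c_i$ copies of the corresponding closed walk at that position. Its edges are flat, so the scales are unchanged and the value increases by $cy$. On acceptance, the invariant gives $v=\val(\pi)$.

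(b) Take the data of Lemma~\ref{lem:normal}. By its item (b), each $x_j$ has a mixed-radix expansion
\[
x_j=\sum_{i=i_j}^{n-1}\delta_{j,i}\,c_i,\qquad 0\le\delta_{j,i}<\gamma_{i+1}.
\]
Put $\delta_{j,i}=0$ for $i<i_j$. If $\delta_{j,i}>0$, then $j$ is active at $i$. The positions at which $j$ is active form an interval that starts at $i_j$. Define
\[
y_i=\sum_j\delta_{j,i}\,p_j,\qquad z_i=\sum_{h=i}^{n-1}\frac{c_h}{c_i}\,(y_h+b_{h+1})\in\Z^d .
\]
Then $z_0=v$, $z_n=0$ and $z_{i+1}=(z_i-y_i-b_{i+1})/\gamma_{i+1}$.

The machine follows $\pi$ and arrives at position $i$ with residue $z_i$. There it first drops and then adds vectors so that $\Pi=\{p_j: j\text{ is active at }i\}$. This is possible because an index that has just become active has $i_j=i$. It then pays $\delta_{j,i}$ times $p_j$ for each $j$, and moves along the next edge. This computation accepts, and $|\Pi|\le\mu$ throughout.

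It remains to bound the residue. We have $\norm{y_i}\le\mu(\gamma_{i+1}-1)K^2$. Therefore
\[
\norm{z_{i+1}}\le
\begin{cases}
\norm{z_i}+K&\text{if }\gamma_{i+1}=1,\\
(\norm{z_i}+K)/2+\mu K^2&\text{if }\gamma_{i+1}\ge2.
\end{cases}
\]
Let $\rho=K^3+2\mu K^2$, so that $(\rho+K^3)/2+\mu K^2=\rho$. Fewer than $K^2$ flat edges occur in a row. By induction, $\norm{z_i}\le\rho$ for $i=0$ and after every non-flat edge, and $\norm{z_i}\le\rho+K^3$ for all $i$. The payments at one position change the residue by at most $\mu K^3$. Finally, $\rho+K^3+\mu K^3\le5\mu K^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find $B$. For $B=1,2,4,\dots$, test whether the steps $P\mapsto\prim(PA)$, with $A$ a matrix of $\V$, can lead from $I$ to a matrix of norm larger than $B$. It suffices to explore matrices of norm at most $B$, so the test takes space polynomial in the input size and $\log B$. The first $B$ with a negative answer satisfies $\norm{\prim(\M_\V)}\le B\le2\norm{\prim(\M_\V)}$.

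Now run the machine within the bounds of Proposition~\ref{prop:machine}(b). The graph $\G$ is never stored, since its edges can be computed from $\V$. A period is guessed edge by edge, keeping only two nodes, a partial sum and a counter up to $K$. A machine state has size polynomial in the input size and $\log K$. The theorem follows from Lemma~\ref{lem:graph}, Proposition~\ref{prop:machine} and Savitch's theorem.
\end{proof}

\section{Complexity of reachability for projectively finite monoids}\label{sec:upper}

To apply Theorem~\ref{thm:main}, we bound $\norm{\prim(\M_\V)}$. The proof is the argument of~\cite{BHKST20}, carried out modulo scalars.

\begin{prop}\label{prop:burnside}
Let $\M$ be generated by a finite set $G\subseteq\Z^{d\times d}$, and let all matrices of $\M$ be projectively periodic. Then $\M$ is projectively finite, and $\log\norm{\prim(\M)}\le2^{O(d^5)}\log(2+d\norm G)$.
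\end{prop}

\begin{proof}
We first prove a claim, for a suitable $C=2^{O(d^4)}$.

\emph{Claim. Let $\mathcal X\subseteq\M$ be a finite set of matrices of rank $r\ge1$. Every nonempty product over $\mathcal X$ of rank $r$ is $\sim$-equivalent to a product of at most $C$ elements of $\mathcal X$.}

Write each $X\in\mathcal X$ as $L_XR_X$, with $L_X\in\Q^{d\times r}$ and $R_X\in\Q^{r\times d}$. Draw an edge $X\to Y$ if $R_XL_Y$ is invertible, and label it with the class of $R_XL_Y$ in $\mathrm{PGL}_r(\Q)$. The label $[\pi]$ of a walk $\pi$ is the product of its edge labels. A product $X_1\cdots X_n$ has rank $r$ exactly when $X_1\to\dots\to X_n$ is a walk. It is then determined, up to $\sim$, by $X_1$, $X_n$ and the label of this walk.

Let $N=2^d$. By the Cauchy--Binet formula, $\det(R_XL_Y)$ is the inner product of a vector depending on $X$ and a vector depending on $Y$, in dimension at most $N$. Suppose that $X_i\to Y_i$ is an edge for each $i\in[n]$, and that $X_i\to Y_j$ is not an edge either for all $i<j$ or for all $i>j$. Then the matrix $(\det(R_{X_i}L_{Y_j}))_{i,j}$ is triangular and invertible, so $n\le N$. This has two consequences.
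\begin{itemize}
\item A shortest walk between two vertices has at most $N$ edges.
\item A walk has at most $2N$ edges that join different strongly connected components. Indeed, list them in order as $X_i\to Y_i$. For $i\ge j+2$ there is no edge $X_i\to Y_j$, as it would put $X_{j+1}\to Y_{j+1}$ on a cycle. Now apply the bound to the odd indices.
\end{itemize}

Fix a vertex $X$, and let $H$ be the monoid of labels of closed walks at $X$. Such a label is represented by an invertible matrix $Z$ with $WL_X=L_XZ$ for some $W\in\M$. From $W^i=cW^j$ we get $Z^i=cZ^j$, so the label has finite order. Thus $H$ is a group.

For each $Y$ in the component of $X$, choose shortest walks $\sigma_Y$ from $X$ to $Y$ and $\sigma'_Y$ from $Y$ to $X$. The label of a closed walk at $X$ is the telescoping product of the elements $[\sigma_Y\,\eta\,\sigma'_{Y'}][\sigma_{Y'}\sigma'_{Y'}]^{-1}$ over its edges $\eta\colon Y\to Y'$. Hence $H$ is generated by the labels of closed walks of length at most $2N+1$. Conjugation embeds $\mathrm{PGL}_r(\Q)$ into $\mathrm{GL}_{r^2}(\Q)$. By (F1) and (F2), $H$ is finite of order at most $h=3^{d^4}$. So each element of $H$ is a product of at most $h$ of these generators, without inverses.

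A walk $\pi$ from $X$ to a vertex $Y$ in the same component has label $[\pi\sigma'_Y][\sigma_Y\sigma'_Y]^{-1}[\sigma_Y]\in H[\sigma_Y]$. It can therefore be replaced by a walk with the same ends and label, and with at most $h(2N+1)+N$ edges. Doing so in each of the at most $2N+1$ components that a walk meets proves the claim.

Now put $\ell_{d+1}=0$ and $\ell_r=(C+1)(\ell_{r+1}+1)$. We show by downward induction on $r\geq 1$ that each product over $G$ of rank at least $r$ is $\sim$-equivalent to a product of at most $\ell_r$ generators. Cut a product of rank $r$, from left to right, into shortest nonempty blocks of rank $r$ and a remainder. The remainder is empty or has rank larger than $r$, and so does each block without its last factor. By the claim, $C$ blocks suffice. By induction, each of these blocks and the remainder can be written with at most $\ell_{r+1}+1$ generators, up to $\sim$.

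Thus $\norm{\prim(X)}\le(2+d\norm G)^{\ell_1}$ for all $X\in\M$, where $\ell_1=2^{O(d^5)}$.
\end{proof}

\begin{cor}\label{cor:upper}
Reachability for affine $\Z$-VASS with a projectively finite monoid is in EXPSPACE. It is in PSPACE in each of the following cases:
\begin{enumerate}
\item[(a)] $d$ is fixed and, for some $k$, all matrices have the form $I_k\otimes A$ with $A\in\Z^{d\times d}$; in particular, in every fixed dimension;
\item[(b)] the matrices $\prim(A)$, where $A$ ranges over the matrices of $\V$ of rank at least $2$, generate a finite monoid $\mathcal N$.
\end{enumerate}
Condition (b) itself implies that $\M_\V$ is projectively finite.
\end{cor}

\begin{proof}
The EXPSPACE bound and (a) follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:burnside}, as $\prim(I_k\otimes A)=I_k\otimes\prim(A)$.

For (b), consider a nonzero product $X$ of matrices of $\V$. If no factor has rank one, then $X$ is $\sim$-equivalent to an element of $\mathcal N$. Otherwise, let $x$ be a nonzero column of the first factor of rank one, and $y$ a nonzero row of the last one. Then $X\sim(N_1x)(yN_2)$ for some $N_1,N_2\in\mathcal N$. In both cases $\norm{\prim(X)}\le(d\norm{\mathcal N}\norm T)^2$, provided $\norm T\geq1$, which we may assume. By (F3), this number has polynomial bit-size.
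\end{proof}

Case (b) contains every system with a finite monoid, since then $\norm{\mathcal N}\le\norm{\M_\V}$. It also contains the all-ones class of~\cite[Sect.~7]{BHMR21}, for which only decidability is stated there.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tri}]
In case (ii), use Proposition~\ref{prop:burnside} and Corollary~\ref{cor:upper}(a). In case (i), $\M_\V$ is finite by (F1). Since $d$ is fixed, (F3) bounds the length of the products needed by a constant. So $|\M_\V|$ and $\log\norm{\M_\V}$ are polynomial, and (F4) gives membership in NP. The last sentence of the theorem follows from (F1) and Proposition~\ref{prop:burnside}.
\end{proof}

\section{Hardness results for reachability}\label{sec:hard}

NP-hardness in Theorem~\ref{thm:tri}(i) is immediate from subset sum, using only the identity matrix. For (ii) we simulate one counter with a prescribed multiplier. As in~\cite{JK20}, a wrong guess pushes the counter out of an interval to which it cannot return.

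\begin{prop}\label{prop:hard}
If $\M$ contains a matrix that is projectively periodic but not periodic, then $\Reach_1(\M)$ is PSPACE-hard.
\end{prop}

\begin{proof}
Let $A^i=cA^j$ with $i>j$, where $A$ is not periodic. Then $A^j\ne0$ and $c\notin\{0,1,-1\}$. A nonzero column $w$ of $A^j$ satisfies $A^{i-j}w=cw$. As a rational eigenvalue of an integer matrix, $c$ is an integer. Put $\lambda=c^2\ge4$. Using the matrix $A^{2(i-j)}$ on vectors $xw$, we can simulate one integer counter $x$ with updates $x\mapsto\lambda x+b$.

We reduce from acceptance by a Turing machine that works on $n$ given cells over $\{0,1\}$ and writes $0$ in all of them before accepting. This problem is PSPACE-hard. Encode a queue $a_1\cdots a_n\in\{0,1\}^n$ as $x=\sum_{h=1}^n a_h\lambda^{n-h}$. For $a,b\in\{0,1\}$, consider the update
\[
x\mapsto\lambda x-a\lambda^n+b .
\]
If $a=a_1$, the result encodes $a_2\cdots a_nb$. If $a\ne a_1$, the result is negative or at least $\lambda^n$. Every update of this form preserves each of the conditions $x<0$ and $x\ge\lambda^n$. So a run that ends with $x=0$ has guessed every front letter correctly.

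The queue holds a rotation of the tape. The control-state stores the state of the Turing machine, its head position, and the index of the cell at the front. If the head is on that cell, the update performs a step of the Turing machine. Otherwise it uses $b=a$. Control-states that store the accepting state lead to a common target state without changing the counter. This state is reachable with $x=0$ exactly when the Turing machine accepts. The system has polynomial size.
\end{proof}

\section{Reachability beyond projectively finite monoids}\label{sec:undec}

We now prove Theorem~\ref{thm:tri}(iii), in the following form.

\begin{thm}\label{thm:undec}
Let $A\in\Z^{d\times d}$ be a matrix that is not projectively periodic. For some $k$, reachability is undecidable for affine $\Z$-VASS whose only matrices are $I$ and $I_k\otimes A$.
\end{thm}

\begin{cor}
Let $\M$ be finitely generated, and add to each block one ordinary counter, on which all matrices act as the identity. Then reachability with arbitrarily many blocks is decidable if and only if $\M$ is finite.
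\end{cor}

\begin{proof}
The matrix $\left(\begin{smallmatrix}A&0\\0&1\end{smallmatrix}\right)$ is projectively periodic exactly when $A$ is periodic. Apply Theorem~\ref{thm:undec}, (F1) and (F4).
\end{proof}

Fix $A$ as in Theorem~\ref{thm:undec}. We show that runs can solve certain systems of equations over a number field, and then encode Hilbert's tenth problem in such systems.

\subsection{From runs to systems of equations}

At least one of the following holds:
\begin{enumerate}
\item[(J)] $A$ has a Jordan block of size at least $2$ for an eigenvalue $\alpha\ne0$;
\item[(R)] $A$ has eigenvalues $\alpha,\beta\ne0$ such that $\theta=\beta/\alpha$ is not a root of unity.
\end{enumerate}
Otherwise some power $A^n$ with $n\geq d$ is diagonalizable and has at most one nonzero eigenvalue. Then $A^{2n}$ is a rational multiple of $A^n$, contrary to our assumption.

Fix one case that holds. In case (R), we swap $\alpha$ and $\beta$ if necessary so that $\alpha$ is not a root of unity. Let $F$ be $\Q(\alpha)$ in case (J) and $\Q(\alpha,\beta)$ in case (R). Let $e=[F:\Q]$, and let $\OO$ be the ring of integers of $F$, which contains the chosen eigenvalues. A fixed $\Z$-basis identifies $\OO$ with $\Z^e$. This defines $\norm y$ for $y\in\OO$, and semilinear subsets of $\OO^h$. Put $\Lambda=\OO[1/\alpha]$, and define $D$, $\iota$ and $g_n\in\Lambda$ by
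\[
\begin{array}{llll}
\text{(J)}&D=\left(\begin{smallmatrix}\alpha&\alpha\\0&\alpha\end{smallmatrix}\right),&\iota(y)=(0,y),&g_n=n;\\[4pt]
\text{(R)}&D=\left(\begin{smallmatrix}\beta&0\\0&\alpha\end{smallmatrix}\right),&\iota(y)=(y,y),&g_n=\theta^n.
\end{array}
\]
In both cases,
\begin{equation}\label{eq:out}
D^n\iota(y)=(g_n\alpha^ny,\ \alpha^ny).
\end{equation}

Let $Y_0,\dots,Y_t$ be semilinear sets with $Y_i\subseteq\OO^{h_i}$, and let $h'=\sum_ih_i$. A \emph{layering} chooses, for each \emph{layer} $i$, an exponent $n_i\in\N$ and a vector $y_i\in Y_i$. Its \emph{outputs} are the $h'$ pairs $D^{n_i}\iota(y_i(j))$ with $j\in[h_i]$.

\begin{lem}\label{lem:layer}
Fix a subgroup $H$ of $(\OO^2)^{h'}$. The problem of deciding, given $Y_0,\dots,Y_t$, whether some layering has its tuple of outputs in $H$ reduces to reachability with the matrices $I$ and $I_{eh'}\otimes A$.
\end{lem}

\begin{proof}
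There is an injective linear map $E\colon F^2\to F^d$ with $AE=ED$. Its columns are two eigenvectors in case (R), and a rescaled Jordan chain in case (J). After multiplication by an integer, $E$ maps $\OO^2$ into $\OO^d$. Expanding in the basis of $\OO$ identifies $\OO^d$ with $(\Z^d)^e$, on which $A$ acts as $I_e\otimes A$. So with $eh'$ blocks we can faithfully simulate $h'$ registers over $\OO^2$, with two operations: adding constants, and multiplying all registers by $D$.

Start with all registers at zero, and reserve $h_i$ of them for layer $i$. In a first phase, the system may multiply by $D$ at will. Once for each layer, in any order, it picks $y_i\in Y_i$ and adds $\iota(y_i(j))$ to the $j$th register of that layer, for all $j\in[h_i]$. As $Y_i$ is semilinear and $\iota$ is additive, a gadget of additions and loops does this. No multiplication takes place inside a gadget. The control-state records which layers have been loaded.

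Suppose that all layers are loaded, and let $n_i$ be the number of multiplications since layer $i$ was loaded. The registers then hold the outputs of the corresponding layering, and every layering arises in this way. In a second phase, the system adds an arbitrary element of $H$, using loops for finitely many generators of $H$ and their negatives. The target is zero.
\end{proof}

A \emph{$g$-system} has unknowns $n_1,\dots,n_t\in\N$ and $\xi_1,\dots,\xi_s\in\Lambda$. It consists of finitely many equations
\[
\sum_{j=1}^s\varphi_j(g_{n_1},\dots,g_{n_t})\,\xi_j=0\qquad\text{with }\varphi_j\in F[X_1,\dots,X_t],
\]
and a constraint $(\xi_1,\dots,\xi_h)\in Y$, where $Y\subseteq\OO^h$ is semilinear and $1\le h\le s$. In case (R), it also includes the constraint $\xi_1=\alpha^{n_1}$.

\begin{prop}\label{prop:system}
Fix $h$ and the equations of a $g$-system. For some $k$, its solvability, with $Y$ as input, reduces to reachability with the matrices $I$ and $I_k\otimes A$.
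\end{prop}

\begin{proof}
Introduce new unknowns in $\Lambda$ for the products of a monomial and an unknown. We may then assume that each equation is either homogeneous and $F$-linear in the $\xi_j$, or of the form $\xi'=g_{n_i}\xi$. We first ignore the constraint $\xi_1=\alpha^{n_1}$.

Layer $0$ has $Y_0=Y$, and we call its exponent $N$. For $i\in[t]$, layer $i$ has one coordinate for each equation $\xi'=g_{n_i}\xi$, and $Y_i=\OO^{h_i}$. Let $H$ consist of the tuples of pairs for which there are elements $z_\xi\in\OO$, one for each unknown $\xi$, such that:
\begin{itemize}
\item the $z_\xi$ satisfy the linear equations;
\item for $j\in[h]$, the second component of the $j$th pair of layer $0$ is $z_{\xi_j}$;
\item the pair belonging to an equation $\xi'=g_{n_i}\xi$ is $(z_{\xi'},z_\xi)$.
\end{itemize}
Then $H$ is a group that does not depend on $Y$.

If a layering has its outputs in $H$, then $\xi=z_\xi/\alpha^N$ defines a solution, by~\eqref{eq:out}. Conversely, given a solution, choose $N$ so large that $\alpha^N\xi$ and $\alpha^{N-n_i}\xi$ lie in $\OO$ for all $\xi$ and $i$. Put $z_\xi=\alpha^N\xi$ and $y_0=(\xi_1,\dots,\xi_h)$. For an equation $\xi'=g_{n_i}\xi$, give the corresponding coordinate of $y_i$ the value $\alpha^{N-n_i}\xi$. The outputs of this layering lie in $H$.

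It remains to enforce $\xi_1=\alpha^{n_1}$ in case (R). Add an unknown $\eta$ with the equation $\eta=g_{n_1}\xi_1$, and make $\eta$ a further coordinate of layer $0$, replacing $Y$ by $Y\times\OO$. Add also a layer with the set $\{1\}$ and exponent $N'$. Its output is $(\beta^{N'},\alpha^{N'})$. Both $\alpha^N\xi_1$ and $\beta^N\eta$ are components of outputs of layer $0$, so we can add to the definition of $H$ the linear conditions
\[
\alpha^{N'}=\alpha^N\xi_1,\qquad\beta^{N'}=\beta^N\eta .
\]
They imply $\theta^{N'-N}=\eta/\xi_1=\theta^{n_1}$. Hence $N'-N=n_1$ and $\xi_1=\alpha^{n_1}$. Conversely, if $\xi_1=\alpha^{n_1}$, they are met by $\eta=\beta^{n_1}$ and $N'=N+n_1$. We conclude by Lemma~\ref{lem:layer}.
\end{proof}

\subsection{Encoding Diophantine equations}

In case (R), we will only be able to test a polynomial equation modulo numbers $\theta^n-1$. The next lemma shows that a fixed number of such tests suffices to recognise zero among small integers. We use the product formula, and Kronecker's theorem that a nonzero element of $F$ with absolute value at most $1$ at all places is a root of unity; see~\cite[Ch.~1]{BG06}.

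\begin{lem}\label{lem:moduli}
In case (R), there are $L,n_0\ge1$ and $\delta>1$ with the following property. If $n\ge n_0$ and a nonzero integer $m$ lies in $(\theta^{n+j}-1)\Lambda$ for all $j\in\{0,\dots,L\}$, then $|m|\ge\delta^n$.
\end{lem}

\begin{proof}
For a place $\nu$ of $F$, let $|\cdot|_\nu$ extend the usual or a $p$-adic absolute value of $\Q$, and let $e_\nu$ be the local degree. Let $S$ be the finite set of places that are Archimedean or satisfy $|\alpha|_\nu<1$. Every $\xi\in\Lambda$ has $|\xi|_\nu\le1$ for $\nu\notin S$. By the product formula,
\begin{equation}\label{eq:prod}
\prod_{\nu\in S}|\xi|_\nu^{e_\nu}\ge1\qquad\text{for all }\xi\in\Lambda\setminus\{0\}.
\end{equation}
As $\theta\in\Lambda$ is not a root of unity, $\Theta=\prod_{\nu\in S}\max(1,|\theta|_\nu)^{e_\nu}$ is larger than $1$.

Let $L=|S|$. Choose $0<\varepsilon<1/2$ with $2\varepsilon<|\theta^i-1|_\nu$ for all $\nu\in S$ and $i\in[L]$. Call $j\in\{0,\dots,L\}$ \emph{bad for} $\nu$ if
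\[
|\theta^{n+j}-1|_\nu<\varepsilon\max(1,|\theta|_\nu)^n .
\]
If $|\theta|_\nu\ne1$, then no $j$ is bad for $\nu$ once $n$ is large. If $|\theta|_\nu=1$, then at most one $j$ is bad for $\nu$, because two bad indices $j<j'$ would give $|\theta^{j'-j}-1|_\nu<2\varepsilon$. So for large $n$, one of the $L+1$ indices $j$ is bad for no $\nu\in S$.

For this $j$, write $m=(\theta^{n+j}-1)\xi$ with $\xi\in\Lambda$. By~\eqref{eq:prod},
\[
|m|^e\ \ge\ \prod_{\nu\in S}|m|_\nu^{e_\nu}\ \ge\ \varepsilon^{\sum_{\nu\in S}e_\nu}\,\Theta^n .
\]
Any $\delta$ with $1<\delta<\Theta^{1/e}$ works, for $n_0$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By Matiyasevich's theorem~\cite{Mat93}, there is a polynomial $\Phi\in\Z[X_0,\dots,X_r]$ for which the following problem is undecidable: given $x\in\N$, is there $m\in\N^{r+1}$ with $m_0=x$ and $\Phi(m)=0$? We construct a $g$-system that is solvable exactly when the answer is yes, and in which only $Y$ depends on $x$. Proposition~\ref{prop:system} then completes the proof. We may use constant terms in the equations, by letting $Y$ fix one further unknown to $1$.

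\emph{Case (J).} Here $g_n=n$. Take exponents $m_0,\dots,m_r$, an unknown $\xi$ that $Y$ fixes to $x$, and the equations $g_{m_0}=\xi$ and $\Phi(g_{m_0},\dots,g_{m_r})=0$.

\emph{Case (R).} Take $L,n_0,\delta$ from Lemma~\ref{lem:moduli}. The sequence $\norm{\alpha^a}$ grows at most exponentially. So there is a constant $C$ such that $|\Phi(m)|\le C^{a+1}$ whenever $a\in\N$ and $0\le m_i\le\norm{\alpha^a}$ for all $i$. Fix an integer $\kappa\ge n_0$ with $\delta^\kappa>C$. Let $\Delta$ be the degree of $\Phi$, and put
\[
\widetilde\Phi(X_0,\dots,X_r,Z)=Z^\Delta\,\Phi(X_0/Z,\dots,X_r/Z).
\]

The exponents of the system are $a=n_1$ and $b_{ij}$, for $0\le i\le r$ and $0\le j\le L$. Its other unknowns are $\xi_1=\alpha^a$ and $m_i,\zeta_{ij},\zeta_j$. The set $Y$ expresses that
\[
m_0=x,\qquad m_i\in\N,\qquad m_i\le\norm{\xi_1}\qquad(0\le i\le r).
\]
These conditions are Presburger-definable in the coordinates. Write $\tau_j=\theta^{\kappa(a+1)+j}=\theta^{\kappa+j}g_a^\kappa$, which is a polynomial in $g_a$ over $F$. For all $i$ and $j$, the equations are
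\begin{align}
g_{b_{ij}}-1-(\tau_j-1)\,m_i&=(\tau_j-1)^2\,\zeta_{ij},\label{eq:one}\\
\widetilde\Phi(g_{b_{0j}}-1,\dots,g_{b_{rj}}-1,\ \tau_j-1)&=(\tau_j-1)^{\Delta+1}\,\zeta_j.\label{eq:two}
\end{align}
Since $\tau_j\ne1$, we can put $q_{ij}=(\theta^{b_{ij}}-1)/(\tau_j-1)$. Equations~\eqref{eq:one} and~\eqref{eq:two} can be solved for $\zeta_{ij},\zeta_j\in\Lambda$ if and only if
\begin{equation}\label{eq:cong}
q_{ij}\in m_i+(\tau_j-1)\Lambda\quad\text{and}\quad\Phi(q_{0j},\dots,q_{rj})\in(\tau_j-1)\Lambda\qquad\text{for all }i,j.
\end{equation}

Suppose that $m_0=x$ and $\Phi(m)=0$. The powers of $\alpha$ are pairwise distinct elements of $\OO$, so some $a$ satisfies $\norm{\alpha^a}\ge\max_im_i$. Put $b_{ij}=(\kappa(a+1)+j)\,m_i$. Then $q_{ij}=\sum_{l<m_i}\tau_j^{\,l}$ is congruent to $m_i$ modulo $(\tau_j-1)\Lambda$, and~\eqref{eq:cong} follows.

Conversely, suppose that the system has a solution. By~\eqref{eq:cong}, the integer $\Phi(m)$ lies in $(\tau_j-1)\Lambda$ for every $j$. If it were nonzero, Lemma~\ref{lem:moduli} would give $|\Phi(m)|\ge\delta^{\kappa(a+1)}>C^{a+1}$. This contradicts the choice of $C$. Hence $\Phi(m)=0$.
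\end{proof}

\section{Conclusion}\label{sec:concl}

Finiteness of the matrix monoid can be relaxed to finiteness up to scalars without losing decidability of reachability. For classes closed under parallel copies, no further relaxation is possible, and Theorem~\ref{thm:tri} gives the exact complexity for every monoid.

Two questions remain open. First, when both the monoid and the dimension of its blocks belong to the input, we only place the projectively finite case between PSPACE and EXPSPACE. By Theorem~\ref{thm:main}, a polynomial bound on $\log\norm{\prim(\M)}$ would close this gap; we have not proved one. Second, we do not classify $\Reach_1(\M)$. That problem can ask whether some vector $A^nu$ lies on a given rational hyperplane, so it contains the Skolem problem for the matrices of $\M$.

\end{document}
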